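\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Alt}{\mathfrak{A}}
\newcommand{\Cyc}{\mathfrak{C}}
\newcommand{\Dih}{\mathfrak{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\tG}{\widetilde{G}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[A criterion for $G$-birational rigidity in degree 2]{A criterion for birational rigidity of nodal $G$-del Pezzo threefolds of degree 2}
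\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for a smooth or nodal del Pezzo threefold of degree $2$ to be $G$-birationally rigid, and to be $G$-birationally superrigid. The finite group $G$ is arbitrary.
\end{abstract}

\maketitle

\section{Introduction}

The base field is algebraically closed of characteristic zero, and $G$ is a finite group acting faithfully. By a \emph{$G$-Fano variety} we mean a Fano variety $X$ with terminal singularities and $\operatorname{rk}\Cl(X)^G=1$, that is, a $G$-Mori fibration over a point.

\begin{definition}
A $G$-Fano variety $X$ is \emph{$G$-birationally rigid} if every $G$-Mori fibration that is $G$-birational to $X$ is $G$-isomorphic to $X$. It is \emph{$G$-birationally superrigid} if every $G$-birational map from $X$ to a $G$-Mori fibration is an isomorphism.
\end{definition}

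Rigid rational varieties are the basic source of non-conjugate finite subgroups of Cremona groups. We study del Pezzo threefolds of degree $2$,
$$X=\{w^2=F(x_0,x_1,x_2,x_3)\}\subset\PP(1,1,1,1,2).$$
The projection $\pi\colon X\to\PP^3$ is a double cover branched over the quartic $Q=\{F=0\}$. Let $\theta$ be its Galois involution and $\tG$ the image of $G$ in $\operatorname{PGL}_4$. We assume that $X$ is \emph{nodal}: all its singular points, if there are any, are ordinary double points. A \emph{line} on $X$ is a curve mapped isomorphically onto a line.

Prokhorov \cite{Pr} divided these threefolds into types according to their class groups. Equivariant superrigidity is known for a $15$-nodal threefold with icosahedral symmetry \cite{CPS1,Av1}, and for $16$-nodal threefolds when $\tG$ contains the sixteen translations of the Kummer surface \cite{Ch}. The closest work to ours is Avilov's paper \cite{Av2}. Its main theorem lists the rational non-$\QQ$-factorial nodal threefolds that might be $G$-birationally rigid, and leaves sufficiency open in most cases. Cheltsov, Krylov and Ma'u \cite{CKM} have since settled the case of cubic threefolds. They ask for the same in other degrees, and record only partial results in degree $2$.

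We solve the problem for all nodal $X$ and all $G$. In particular, $G$ need not contain $\theta$, and $X$ may be $\QQ$-factorial or irrational. (For the rationality of $X$ see \cite{CPS2,CKPZ}.) The answer involves two constructions, both attached to an invariant set of four nodes. The first appears in \cite[Remark 2.4]{Av2}.

\begin{definition}\label{def}
A \emph{Cremona transform} of $X$ is a threefold $X'=\{w^2=F'\}$ of one of the following two kinds, with the action of $G$ carried over from $X$.
\begin{itemize}
\item[(a)] The four coordinate points form an orbit of nodes. Put
$$F'=(x_0x_1x_2x_3)^2F(1/x_0,\dots,1/x_3).$$
The map $X\dasharrow X'$ covers the standard Cremona involution.
\item[(b)] The quartic $Q$ contains an invariant pair of skew lines with exactly two nodes on each. Choose coordinates $(x;y)=(x_0,x_1;y_0,y_1)$ in which the lines are $y=0$ and $x=0$. Then
$$F=f(x)a(x,y)+F_{22}(x,y)+g(y)b(x,y),$$
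where $f,g$ are quadratic, $a,b$ are bilinear, and $F_{22}$ has bidegree $(2,2)$. Put $F'=fb+F_{22}+ga$. The map is $(x;y;w)\mapsto(ax;by;abw)$.
\end{itemize}
\end{definition}

Our main result is as follows.

\begin{theorem}\label{th1}
Let $X$ be a nodal del Pezzo threefold of degree $2$ which is a $G$-Fano variety. Then $X$ is $G$-birationally rigid if and only if the following conditions hold:
\begin{enumerate}
\item there is no $\tG$-invariant line in $\PP^3$;
\item no orbit of nodes has length $1$, $3$ or $5$;
\item no invariant conic on $Q$ passes through exactly four nodes;
\item $X$ contains no invariant triple of concurrent lines with two nodes on each;
\item every Cremona transform of $X$ is $G$-isomorphic to $X$.
\end{enumerate}
\end{theorem}

A \emph{secant} of a curve $Z\subset X$ is a line on $X$ that meets $Z$ in a finite scheme having length at least $2$ outside the singular points of $X$ and $Z$.

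\begin{theorem}\label{th2}
The threefold $X$ of Theorem~\ref{th1} is $G$-birationally superrigid if and only if it satisfies {\rm(1)--(4)} and contains none of the following:
\begin{itemize}
\item[(a)] an orbit of $4$, $6$ or $7$ nodes, no four of which are coplanar;
\item[(b)] a $G$-fixed point lying on only finitely many lines;
\item[(c)] a $G$-irreducible curve with finitely many secants that $\pi$ maps isomorphically onto one of these curves: two skew lines; a twisted cubic; three skew lines or a smooth rational quartic, passing through exactly six nodes; a smooth elliptic quartic passing through exactly four nodes.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Assume one of the following:
\begin{itemize}
\item every orbit of nodes has length at least $7$ (for example, $X$ is smooth);
\item no node is fixed, and some invariant plane meets $Q$ in a double conic.
\end{itemize}
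Then the $G$-Fano variety $X$ is $G$-birationally rigid if and only if there is no $\tG$-invariant line in $\PP^3$.
\end{corollary}

\begin{remark}
The second case shows that the $10$-nodal candidates of \cite[Proposition 10.7]{Av2} are rigid for all three groups listed there. They are not superrigid, by Theorem~\ref{th2}(a). The list in \cite[Theorem 1.3]{Av2} also turns out to be incomplete: Example~\ref{ex14} is a rigid threefold with $14$ nodes. We do not treat terminal singularities worse than nodes.
\end{remark}

The proof uses the method of maximal singularities as developed in \cite{Co,CS}. The use of Nadel vanishing for a multiple of the mobile boundary follows \cite{CS,Ch}. Sections~\ref{s2} and \ref{s3} contain preliminaries and the necessity of (1)--(4). Sections~\ref{s4}--\ref{s11} treat the possible maximal centres one at a time. Section~\ref{s12} completes the proofs.

\section{Groups and maximal centres}\label{s2}

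From now on $X$ is as in Theorem~\ref{th1}. We use the following notation:
\begin{itemize}
\item $H=\pi^*\OO(1)$, so that $-K_X=2H$; degrees are taken with respect to $H$;
\item $\PP^3=\PP(V)$, where $V$ is a projective representation of $\tG$;
\item $\Cyc_n$, $\Dih_{2n}$, $\Sym_n$, $\Alt_n$ are the cyclic, dihedral, symmetric and alternating groups;
\item $s_j=x^2+\omega^jy^2+\omega^{2j}z^2$, where $\omega$ is a primitive cube root of unity, and $e=x^2y^2+y^2z^2+z^2x^2$, so that $s_1s_2=s_0^2-3e$.
\end{itemize}
We identify $Q$ with the surface $\{w=0\}\subset X$. The group $\Cl(X)$ has no torsion, and $\Cl(X)^G=\mathbb{Z}H$. The quartic $Q$ has at most $16$ nodes, and at most three on a line. It has at most seven on a twisted cubic, because the differential of $F$ along a twisted cubic in $Q$ is a non-zero section of $\OO_{\PP^1}(7)^{\oplus2}$.

\begin{lemma}\label{types}
Assume that {\rm(1)} holds and no node is fixed. If $V$ is irreducible, then $|\tG|\ge16$ and every orbit spans $\PP^3$. Otherwise there are coordinates $(t:x:y:z)$ in which the point $p=(1:0:0:0)$ and the plane $t=0$ are invariant, and one of the following holds:
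\begin{itemize}
\item[(A)] $F=t^4+\beta t^2s_0+\gamma s_0^2+\delta e+\varepsilon txyz$, and $G\supset G_1\simeq\Cyc_2^2\rtimes\Cyc_3=\Alt_4$;
\item[(K)] $F=t^4+\varepsilon txyz+x^3y+y^3z+z^3x$, and $G\supset G_1\simeq\Cyc_7\rtimes\Cyc_3$.
\end{itemize}
Here $G_1$ fixes $t$ and $w$. It is generated by the cyclic permutation of $x,y,z$ and by diagonal matrices of determinant $1$.
\end{lemma}

\begin{proof}
The first statement is clear. If $V$ is reducible, then by (1) the group $\tG$ is an irreducible subgroup of $\operatorname{GL}_3$ acting on a chart $t=1$. The origin $p$ is not a node. It is not a smooth point of $Q$, since there is no invariant plane through it. So $F(p)\neq0$ and $F$ is invariant. As $F_4=F|_{t=0}$ is non-zero, $\tG$ contains no scalar of order $3$.

Every primitive subgroup of $\operatorname{PGL}_3$ contains an irreducible $\Alt_4$ or $\Cyc_3^2$. Hence $\tG$ has a non-abelian subgroup generated by diagonal matrices and a $3$-element $c$ that permutes the axes cyclically. Then $c^3=1$, and we may take $c$ to be a permutation matrix. The commutator subgroup $A\ne1$ of this subgroup is diagonal of determinant $1$ and fixes every monomial of $F_4$. So $x^2yz$ does not occur in $F_4$. If $x^3y$ or $x^3z$ occurs, then $A\simeq\Cyc_7$. If $x^4$ or $x^2y^2$ occurs, then $A\supset\Cyc_2^2$. The stated equations are the general invariants. The resulting group is generated by elements of order $3$, so it lifts to $G$ with trivial action on $w$.
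\end{proof}

We call the three coordinate points of the plane $t=0$ the \emph{vertices}, and the lines joining them to $p$ the \emph{axes}. The next remark is used throughout, often without reference.

\begin{remark}\label{facts}
Keep the assumptions of Lemma~\ref{types}.

(i) The group $\tG$ has no cyclic subgroup of index at most $2$ \cite[Corollary 2.3]{Av2}. If it preserves an irreducible non-planar rational curve, it is therefore $\Alt_4$, $\Sym_4$ or $\Alt_5$. For odd degree it is not $\Alt_4$, since $V$ would be a sum of two-dimensional representations.

(ii) The only possible orbits of length at most $3$ in $\PP^3$ are $p$ and the vertices. All other $G_1$-orbits have length $4$, $6$ or $12$ in case (A), and $7$ or $21$ in case (K). Each of them contains four points with no three collinear. The vertices are singular on $Q$ only in case (A) with $\gamma=0$.

(iii) No four points of an orbit of length $5$ are coplanar. Otherwise, by symmetry, all five would lie in the plane $t=0$, contrary to (ii).

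(iv) In cases (A) and (K) there is no invariant pair or triple of skew lines. Indeed, $G_1$ has no subgroup of index $2$, and its diagonal subgroup preserves only the edges of the coordinate tetrahedron.

(v) If a pair of skew lines is invariant, then $\tG$ swaps them, and their stabilizer $G_0$ has no fixed point on either. Hence a non-zero $G_0$-semi-invariant quadratic form on one of the lines, or bilinear form on the two, is non-degenerate.
\end{remark}

Let $\MM\subset|nH|$ be an invariant mobile linear system, and put $D=\frac2n\MM\equiv2H$. The multiplicity of $D$ at a node is the coefficient of the exceptional quadric in its pull-back. A $G$-irreducible curve or an orbit of nodes is \emph{maximal} if $D$ has multiplicity greater than $1$ along it. A fixed smooth point is \emph{maximal} if the multiplicity is greater than $2$. A $G$-birational map to a $G$-Fano del Pezzo threefold of degree $2$ \emph{untwists} a centre if it lowers $n$ whenever that centre is maximal.

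Let $Y\to X$ be a terminal equivariant extraction of such a centre, with $G$-irreducible exceptional divisor $E$. We call $Y$ \emph{good} if $-K_Y$ is nef and big and has degree zero on only finitely many curves. In that case the two-ray game on $Y$ gives a $G$-Sarkisov link \cite[\S2]{Co}.

\begin{lemma}\label{untw}
If the centre is maximal and $-K_Y$ is nef and big, then $Y$ is good. If $X'$ is a $G$-Fano del Pezzo threefold of degree $2$, then an equivariant birational contraction $Y\dasharrow X'$ that does not contract $E$ untwists the centre.
\end{lemma}

\begin{proof}
For a maximal centre, $D_Y\equiv-K_Y-cE$ with $c>0$. A $K_Y$-trivial curve has positive degree, so it meets $E$ positively and lies in the base locus of $\MM_Y$. This proves the first claim. For the second, push the equivalence forward to $X'$.
\end{proof}

The extraction in the next lemma is standard; compare \cite{Tz,Du}.

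\begin{lemma}\label{extr}
Let $Z\subset X$ be a $G$-irreducible curve of degree $d$ which is smooth at the nodes of $X$. Assume that its singularities are planar double points, or triple points with three independent tangents. Let $k$ be the number of nodes of $X$ on $Z$ plus the number of triple points. Then $Z$ has a terminal extraction $Y$, with $-E$ relatively ample and $2E$ Cartier. The class $N=-K_Y=2H-E$ satisfies
$$N\cdot H^2=4,\qquad N^2\cdot H=8-d,\qquad N^3=14-4d+2p_a(Z)+\tfrac k2.$$
If $Z$ is maximal, then $N^3\le(8-d)^2/4$, and
\begin{equation}\label{nef}
N^3+j(8-d)>0\quad\text{whenever $j\geq0$ and $N+jH$ is nef.}
\end{equation}
\end{lemma}

\begin{proof}
Blow up the $k$ points and then the curve. Over a node, flop the two rulings of the exceptional quadric that meet the curve. Over a triple point, flop the three lines joining the tangent directions. Each of the $k$ surfaces becomes a plane with normal bundle $\OO(-2)$. Contract it to a point of type $\frac12(1,1,1)$. The blow-up formulas give the intersection numbers.

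If $m=\mult_ZD>1$, then
\begin{equation}\label{big}
N\equiv\tfrac1mD_Y+\left(2-\tfrac2m\right)H.
\end{equation}
Since $D_Y$ is mobile, this gives $(N+jH)\cdot N^2>0$. It also shows that a multiple of $N$ is represented by an irreducible surface. The Hodge index theorem on that surface gives the upper bound.
\end{proof}

For a curve $C\not\subset Z$, the number $E\cdot C$ is at most the total order of the ideal $I_Z$ on the normalization of $C$. A smooth branch through a node on $Z$ contributes $\frac12$ if its direction is not on the two flopped rulings.

\begin{lemma}\label{desc}
Assume {\rm(1)} and {\rm(2)}. Let $A$ be an invariant big Weil divisor class on $Q$ with $A\cdot H\le2$. Then $2A\sim H$.
\end{lemma}

\begin{proof}
The class $2A$ is Cartier. If $A$ is nef, then $(2A)^2$ is even, positive and at most $(A\cdot H)^2$. So $A\cdot H=2$ and $(2A-H)^2\in\{-2,0\}$. On the minimal resolution, a $(-2)$-class of degree zero is a combination of exceptional curves, whereas $2A-H$ is orthogonal to them. Hence the square is zero and $2A\sim H$.

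Suppose that $A\cdot C<0$ for a curve $C$, and let $P$ be the positive part of the Zariski decomposition of $A$. We have $C^2=-2+\nu/2$, where $\nu\le3$ is the number of nodes on $C$. Also $A\cdot C\in\frac12\mathbb{Z}$, and $A\cdot C\in\mathbb Z$ if $\nu=0$. The coefficient of $C$ in the negative part is at least $A\cdot C/C^2$. So it is at least $\frac13$ if $\nu=1$, and at least $\frac12$ otherwise.

Let $B$ be the orbit of $C$. Then $\deg B\ge2$. If $\nu=1$, then $\deg B\ge4$, because orbits of nodes have length at least $4$. Put $A'=3A-B$ if $\nu=1$, and $A'=2A-B$ otherwise. The class $A'$ satisfies the hypotheses of the lemma, and its positive part is $3P$ or $2P$. Positive parts have degree at most $2$, so after finitely many steps we reach a nef class. Hence $P$ is proportional to $H$, contradicting $P\cdot C=0$.
\end{proof}

To describe one special quartic, regard $\PP^3$ as the space of binary cubics $\varphi$. Let $\Delta$ be the discriminant and $J$ the cubic covariant. For $\varphi=sa^3+tb^3$, where $a,b$ are linear forms with determinant $[a,b]$, we have
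$$\Delta=[a,b]^6s^2t^2,\qquad J\varphi=[a,b]^3st(sa^3-tb^3).$$
Let $f_6$ be the octahedral sextic. Pairing $\varphi\cdot J\varphi$ with $f_6$ gives the Weddle quartic
$$W(\varphi)=[a,b]^3st\left(s^2f_6(a)-t^2f_6(b)\right).$$
Substitution gives $J^2\varphi=-\Delta^2\varphi$ and $W(J\varphi)=-\Delta^2W(\varphi)$.

\begin{lemma}\label{weddle}
Assume {\rm(1)}. If an invariant twisted cubic $\Gamma$ passes through a node, then it passes through exactly six, $\tG\simeq\Sym_4$, and $F=W$. Up to a scalar, $W$ is the only quartic with the sign character that is singular at these six points.
\end{lemma}

\begin{proof}
There are at most seven nodes on $\Gamma$. As in Remark~\ref{facts}(i), we get $\tG\simeq\Sym_4$, and the nodes are the roots of $f_6$. The form $f_6$ has the sign character.

Let $\Phi$ be a semi-invariant quartic singular at these points. Then $\Phi|_\Gamma=q^2$, where $q$ is a semi-invariant quadric, possibly zero, restricting to a multiple of $f_6$. The differential of $\Phi-q^2$ along $\Gamma$ is $f_6$ times a semi-invariant element of the tensor square of the two-dimensional representation. So it is proportional to that of $W$. The quartics singular along $\Gamma$ form the symmetric square of the net of quadrics through $\Gamma$. Their only semi-invariant is the invariant $\Delta$. Comparing characters, we find that $\Phi$ is either a multiple of $W$ or equal to $q^2+\lambda\Delta$. The latter has quadratic part of rank at most $2$ at the six points, so it is not nodal.
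\end{proof}

\section{Non-rigid threefolds}\label{s3}

For rational non-$\QQ$-factorial $X$, the necessity of (1) and (2) is \cite[Lemma 2.2]{Av2}.

\begin{propos}\label{nec}
If one of the conditions {\rm(1)--(4)} fails, then $X$ is not $G$-birationally rigid.
\end{propos}

\begin{proof}
At each step we assume the preceding conditions. An equivariant rational fibration with uniruled fibres leads, by the relative minimal model program, to a $G$-Mori fibration with base of positive dimension. Such fibrations are given by the planes through an invariant line, by the lines through a fixed node, and by the twisted cubics through an orbit of five nodes. In the last two cases the preimage of a general curve is branched at two points.

Take an orbit of three nodes. Its blow-up $Y$ is a double cover of the blow-up of $\PP^3$ at three non-collinear points, branched over an anticanonical divisor. So $Y$ is good. Flopping the three lines and contracting the plane turns the blow-up of $\PP^3$ into $(\PP^1)^3$. Hence the link ends at a double cover of $(\PP^1)^3$ with $-K^3=12\ne16$.

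Suppose (3) fails. We are in case (A), and the conic is $t=s_j=0$. If $j=0$, then $\delta=0$ and the conic contains six nodes. So we may take $j=1$, and then $F|_{t=0}=\gamma s_1s_2$. The nodes on the conic satisfy $s_2=0$, which forces $\varepsilon=0$. The pencil $s_1=\lambda t^2$ is invariant. Its general member is birational to the intersection of two quadrics
$$s_1=\lambda t^2,\qquad (w/t)^2=t^2+\beta s_0+\gamma\lambda s_2,$$
and hence is uniruled.

Suppose (4) fails for a triple $Z$. The three lines lie over the axes, we are in case (A), and
$$F=(t^2+\alpha s_0)^2+\delta e+\varepsilon txyz,\qquad\alpha\neq0.$$
We may assume that $u=w-t^2-\alpha s_0$ vanishes on $Z$. If $\delta=0$, then $\{t=u=0\}$ is an invariant surface of degree $1$, which is impossible. So $\delta\ne0$, and $T=\{u=0\}$ is an irreducible surface of multiplicity $2$ along $Z$.

Let $Y$ be the extraction of $Z$. The ideal of $Z$ is generated by $u,xy,yz,zx$. So $N$ is nef, and $N^3=\frac{11}2$. The sections $ut,ux,uy,uz,xyz$ show that $3H-2E=2N-H$ is mobile, so $Y$ is good. The proper transform $T_Y\sim2N-2H$ has $T_Y^2\cdot H=-4$. It therefore lies outside the mobile cone and is the divisor contracted at the other end of the link. In the class group of the resulting $G$-Fano variety, $H-E$ has order $2$. So this variety is not isomorphic to $X$.
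\end{proof}

In Sections~\ref{s4}--\ref{s11} we assume (1)--(4). By a \emph{self-map} we mean a birational automorphism of $X$ that commutes with $G$ and is not biregular.

\section{Case of points}\label{s4}

\begin{lemma}\label{smooth}
If a smooth point $P$ is a centre of non-canonical singularities of $(X,D)$, then $P$ is fixed and maximal.
\end{lemma}

\begin{proof}
We have $\mult_PD^2>4$ by \cite[Corollary 3.4]{Co}. Let $\Sigma$ be the orbit of $P$. If a subsystem of $|jH|$ has finite base locus and multiplicity at least $\mu$ at $i$ points of $\Sigma$, then $2j>i\mu$. Taking $j=1$ shows that $\pi$ is injective on $\Sigma$. Taking quadrics through four points with no three collinear shows that $|\Sigma|\le3$.

Suppose that $\Sigma$ lies over the vertices. It suffices to find sections of $3H$ that are singular along $\Sigma$ and have finitely many common zeros. In case (K) take $t^3,x^2y,y^2z,z^2x$. In case (A) the section $u=w-\sqrt\gamma\,s_0$, with a suitable sign, vanishes doubly on $\Sigma$. If $\delta=0$, then $\{t=u=0\}$ is an invariant surface of degree $1$. So $\delta\ne0$, and we take $t^3,xyz,ux,uy,uz$.

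Thus $P$ is fixed, and its tangent space is an irreducible representation. A non-canonical centre with this property has $\mult_PD>2$ by \cite[\S2]{ACPS}.
\end{proof}

\begin{lemma}\label{nodes}
A maximal orbit of nodes $\Sigma$ has length $4$, $6$ or $7$, and no four of its points are coplanar.
\end{lemma}

\begin{proof}
Let $k=|\Sigma|$. On the blow-up $Y$ of $\Sigma$ write $D_Y\equiv2H-aE$, with $a>1$. There are no four coplanar points with no three collinear, since $D_Y$ would have degree $8-8a<0$ on the preimage of a general conic through them.

Suppose three points are collinear. Then the lines containing three points of $\Sigma$ are pairwise skew, and there are $k/3$ of them. The tangent plane to $Q$ is constant along each. For $k\le9$ we obtain an invariant line, or a fixed point together with an invariant triple of skew lines. So $k$ is $12$ or $15$. It remains to exclude $k\ge8$.

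Take eight points of $\Sigma$ with no three collinear, and let $E'$ be the sum of their exceptional divisors. Since $(2H-E')\cdot D_Y^2=16-16a^2<0$, there is an irreducible curve $C\subset\PP^3$ whose multiplicities at these points add up to more than $2\deg C$. This curve is not planar and lies on a pencil of quadrics. So it is a twisted cubic through seven of the points, or a quartic singular at one of them. It lies on $Q$. On the minimal resolution of $Q$ we have $D_Y\cdot C<-1$ and $C^2\ge-2$, so $C$ occurs in the restriction of $D_Y$ with coefficient greater than $\frac12$. That restriction has degree $8$. Hence there are at most five such curves in total.

By transitivity, a singular quartic would give at least $k$ such curves. For $k=8$ a twisted cubic gives eight. For $k=9$ the pairs omitted by the cubics form a non-empty regular graph on nine vertices, which has at least nine edges. For $k\ge10$ each cubic serves at most $k-7$ choices of eight points. But there are $45$ choices if $k=10$, and at least $81$ if $11\le k\le16$. In every case we get more than five curves.
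\end{proof}

\begin{propos}\label{points}
Let $\Sigma$ be as in {\rm(a)} or {\rm(b)} of Theorem~\ref{th2}. If $|\Sigma|=4$, the Cremona transform of Definition~\ref{def}{\rm(a)} is a $G$-Fano variety, and the map to it untwists $\Sigma$. Otherwise $\Sigma$ is untwisted by a self-map. A maximal fixed point is always as in {\rm(b)}.
\end{propos}

\begin{proof}
Let $Y$ be the blow-up of $\Sigma$. For a fixed point $P$ we have $-K_Y=2(H-E)$, and $|H-E|$ has the single base point $\theta P$. So $-K_Y$ is nef and big. The $K_Y$-trivial curves are the lines through $P$, so Lemma~\ref{untw} gives the last assertion. If $Y$ is good, its anticanonical model is a del Pezzo threefold of degree $1$. This is a double cover of $\PP(1,1,1,2)$. The covering involution commutes with $G$. It does not preserve $E$, since the quotient has class group of rank $1$. Now apply Lemma~\ref{untw}.

For $k$ nodes, $Y$ is a double cover of the blow-up $U$ of $\PP^3$ at $\Sigma$, and $-K_Y$ is the pull-back of $-\frac12K_U$. Seven nodes of an orbit do not lie on a twisted cubic, by Lemma~\ref{weddle}. Nor do they lie on a quadric cone with vertex at one of them: two such cones would meet in a line and a cubic curve through all seven. A curve on which $-K_U$ has non-positive degree lies on a pencil of quadrics through $\Sigma$. So it is a line through two of the points or a twisted cubic through six, and the degree is zero. Thus $Y$ is good.

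For $k=4$ the link covers the standard Cremona transformation, so it ends at $X'$. For $k=6,7$ the anticanonical model of $U$ is a del Pezzo threefold of degree $8-k$. Its covering involution commutes with $\tG$. It fixes $F$ if $k=7$, and multiplies $F$ by a scalar if $k=6$, by Lemma~\ref{weddle}. So it lifts to an automorphism of the anticanonical model of $Y$ that commutes with $G$ and does not preserve $E$.
\end{proof}

\section{Case of curves: first reductions}\label{s5}

Whenever we exclude a curve, we assume that no orbit of nodes and no fixed point is maximal. The constructions of birational maps will not use this assumption. Let $Z$ be a maximal curve of degree $d$, and put $m=\mult_ZD>1$ and $\Gamma=\pi(Z)$.

\begin{lemma}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] We have $d\le7$, the map $Z\to\Gamma$ is birational, and $Z$ has finitely many secants.
\item[(ii)] The part of $Z$ on an irreducible surface of degree $l$ has degree less than $2l$. In particular, the part of $\Gamma$ on a plane has degree at most $3$.
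\item[(iii)] A part of $\Gamma$ on a smooth quadric has bidegree $(a,b)$ with $a,b\le3$.
\item[(iv)] Any two tangent directions of $Z$ at a node lie on a common ruling of the exceptional quadric.
\end{itemize}
\end{lemma}

\begin{proof}
We have $8=D^2\cdot H\ge m^2d$. Restricting $D$ to a surface gives (ii). A secant outside the base locus of $\MM$ would give $2\ge2m$. If $Z\to\Gamma$ had degree $2$, the preimage of a general chord of $\Gamma$ would give $4\ge4m$. The preimage of a general ruling gives (iii) in the same way. If (iv) failed, the conics on the exceptional quadric through the two directions would show that the node is maximal.
\end{proof}

We call $Z$ \emph{ramified} if $\Gamma\subset Q$, and \emph{split} otherwise. In the split case $\theta\notin G$, and $w$ cuts out an invariant divisor of degree $2d$ on $Z$ that contains all nodes on $Z$. If $w$ agrees on $Z$ with a quadratic form $q$, we always choose $q$ so that $u=w-q$ is semi-invariant. The equation of $X$ then reads
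$$u(u+2q)=F-q^2.$$

\begin{lemma}\label{planar}
The curve $\Gamma$ is not planar.
\end{lemma}

\begin{proof}
Otherwise $Z$ lies on the surface $S=\{t=0\}$. By Lemma~\ref{basic}(ii), $S$ is irreducible, and $\Gamma$ is the triangle $xyz=0$ or a conic $s_j=0$. In case (K) only the triangle is invariant, and $F$ is not a square on its sides. So we are in case (A) with $\gamma\delta\ne0$.

For the triangle, $\gamma(y^2+z^2)^2+\delta y^2z^2$ must be a square, so $\delta=-4\gamma$. Let $L\subset Z$ be the line $t=x=0$, $w=\sqrt\gamma(y^2-z^2)$. The line $\theta L$ passes through two ordinary double points of $S$. So $(\theta L)^2=0$ and $L\cdot\theta L=1$ on $S$. It also meets the other two lines of $Z$. Hence $2=D\cdot\theta L\ge3m$, which is false.

For a conic, $w=\kappa s_0$ on $Z$ by invariance. We may assume that $j=1$, and $F|_{t=0}=\kappa^2s_0^2-\frac\delta3s_1s_2$. The conics
$$w=\kappa s_0+\lambda s_1,\qquad \lambda^2s_1+2\lambda\kappa s_0+\tfrac\delta3s_2=0$$
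on $S$ meet $Z$ in four points. If $\kappa\ne0$, these points move. If $\kappa=0$, they are the only possible nodes on $\Gamma\subset Q$, so they are smooth points of $X$ by (3). In both cases $4\ge4m$, which is false.
\end{proof}

\begin{lemma}\label{nofix}
Every orbit on $\Gamma$ has length at least $3$.
\end{lemma}

\begin{proof}
Suppose that $P\in Z$ lies over $p$. Then $\mult_PD\le2$. This is our assumption if $P$ is fixed; otherwise intersect $D$ with the preimage of a general line through $p$. The projectivized tangent cone of $D$ has multiplicity at least $m$ at each tangent direction of $Z$. So there are no four such directions with no three collinear. Hence the directions are those of the axes, $\mult_PD\ge\frac32m$, and $\mult_p\Gamma$ is divisible by $3$.

Suppose that $\Gamma$ is the union of the axes. In case (A), $F$ is a square on each axis and its roots are nodes, contrary to (4). In case (K) we may assume $w=t^2$ on $Z$. The conics $x=0$, $w=t^2+\lambda yz$, $y^2=\lambda^2yz+2\lambda t^2$ then give $4\ge4m$.

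So the projection of $\Gamma$ from $p$ is an invariant curve, of degree at least $2$. Thus $\mult_p\Gamma=3$, the point $P$ is fixed, and one smooth branch is tangent to each axis. In case (A), the involution that fixes an axis pointwise acts trivially on the corresponding branch. So the branch is the axis, a contradiction.

In case (K) we may assume that $w-t^2$ vanishes at $P$. It is $\Cyc_7$-invariant, so it vanishes to order at least $7$ on each branch. As $21>2d$, the curve $Z$ lies on the quartic surface $T=\{w=t^2\}$, and $\mult_PT\geq3$. A general plane section of $T$ through $P$ gives $8\ge\frac92m+(d-3)m$. Hence $d\le6$, and $\Gamma$ projects to the triangle. But $T\cap\{xyz=0\}$ lies over the axes.
\end{proof}

\begin{corollary}\label{list}
If $d\le5$, then $\Gamma$ is a union of two to five skew lines, a skew quadrangle, or a smooth irreducible curve of degree and genus $(3,0)$, $(4,0)$, $(4,1)$, $(5,0)$, $(5,1)$ or $(5,2)$.
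\end{corollary}

\begin{proof}
An irreducible $\Gamma$ has at most two singular points, hence none. The planes of two conics meet in an invariant line. In an orbit of lines, each line meets the same number of others. Lines that meet pairwise are coplanar or concurrent. Two intersecting pairs give an invariant set of two points. A pentagon forces $\tG\subset\Dih_{10}$, by Remark~\ref{facts}(iii). None of these is possible.
\end{proof}

In Sections~\ref{s6}--\ref{s8}, $Z$ is a $G$-irreducible curve with finitely many secants that maps birationally onto $\Gamma$. It is assumed maximal only where we say so.

\section{Case of two skew lines or a twisted cubic}\label{s6}

\begin{propos}\label{two}
Let $\Gamma$ be a pair of skew lines or a twisted cubic. Then $Z$ is untwisted by a self-map, or by a non-biregular map as in Definition~\ref{def}{\rm(b)}. All Cremona transforms of kind {\rm(b)} are $G$-Fano varieties.
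\end{propos}

\begin{proof}
Suppose first that $Z$ contains no nodes. Its ideal is generated by $u$ and the quadrics through $\Gamma$. So $|N|$ is free. Outside $E$ and $\theta Z$ it contracts only secants, and $N^2\cdot E>0$. Thus $Y$ is good. For a twisted cubic, $N^3=2$ and $|N|$ maps $Y$ onto $\PP^3$ with degree $2$ (compare \cite{CM}). For two lines, $N^3=4$ and $|N|$ maps $Y$ with degree $2$ onto a quadric of rank $4$ in $\PP^4$, whose two families of planes are swapped by $G$. In both cases the invariant class group of the image has rank $1$. So the covering involution does not preserve $E$, and Lemma~\ref{untw} applies.

If a twisted cubic contains a node, then $F=W$. The map $(\varphi,w)\mapsto(J\varphi,\sqrt{-1}\,\Delta w)$ is a self-map. It contracts the surface $\Delta=0$ onto $Z$. So it sends the preimage of a general line to a curve of degree $6$ with eight branches meeting $Z$. The new degree $n'$ satisfies $2n'\le6n-4mn$, and so $n'<n$ when $m>1$.

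Now let $\Gamma$ be the lines $y=0$ and $x=0$, and suppose they contain nodes. Write $F_{ij}$ for the part of $F$ of bidegree $(i,j)$. One node on each line is impossible by (1). Three on each would make $F_{31}$ divisible by a $G_0$-semi-invariant linear form in $y$. So there are two on each.

Suppose $Z$ is split. Then $q=f(x)+g(y)$, where $f$ and $g$ vanish at the nodes, and $F_{31}=fa$, $F_{13}=gb$. The forms $a,b,f,g$ have the same character under $G_0$. If $a$ or $b$ were non-zero, the two summands of $V$ would be isomorphic representations of $G_0$. Then $\tG/G_0$ would fix one of the $G_0$-invariant lines, which form a $\PP^1$. So $a=b=0$, and $F=(f+g)^2+\Phi$ with $\Phi$ of bidegree $(2,2)$. The surface $u=\Phi=0$ is ruled by lines meeting both components of $Z$. Infinitely many of them are secants, unless $\Phi$ is proportional to $fg$. In that case $Q$ has non-isolated singularities.

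So $Z$ is ramified, and $F=fa+F_{22}+gb$ with $a,b$ non-degenerate. If $a$ and $b$ are proportional, the surface $a=0$ is ruled by secants, and the map to the Cremona transform is an isomorphism. Assume they are not proportional. The class $N$ is nef and big. The sections $ax_i$ and $by_i$ show that $3H-2E=2N-H$ is mobile, so $Y$ is good. The map $X\dasharrow X'$ is an isomorphism between the complements of $ab=0$, and $X'$ is normal. Near a general point of the line $y=0$, the functions $b,w$ are normal coordinates, and $fa=w^2-F_{22}$ up to terms of third order. Substituting, we see that the exceptional divisor over this line maps onto the irreducible surface $\{a=0\}\subset X'$. Likewise the other one maps onto $\{b=0\}$. Thus $Y\dasharrow X'$ is a birational contraction which contracts the surfaces $a=0$ and $b=0$ of $X$, but not $E$. So $X'$ is the other end of the link, and Lemma~\ref{untw} applies.
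\end{proof}

\section{Case of curves on a unique quadric}\label{s7}

Suppose that $\Gamma$ lies on an invariant quadric $Q_0=\{h=0\}$, that $w=q$ on $Z$, and that $F-q^2$ cuts out a curve $\Gamma+\Gamma'$ on $Q_0$. The base curve of the pencil $\langle u,h\rangle$ is then $Z+Z'\simeq\Gamma+\Gamma'$.

\begin{lemma}\label{res}
Assume that $\Gamma'\not\subset\Gamma$ is a smooth irreducible rational curve, and that $Q_0$ and $\Gamma$ have no singular points on it. Let $k'$ be the number of nodes on $Z'$. On a general member $T$ of the pencil, $Z'^2=k'/2-2$. If $Z$ is maximal, then $k'\ge5$.
\end{lemma}

\begin{proof}
At a smooth point of $X$ on $Z'$, the differentials of $u$ and $h$ do not both vanish. So $T$ is smooth there. A complete intersection curve is singular at any node it contains. So a node on $Z'$ lies on $Z$, and $Z+Z'$ has multiplicity $2$ there. Hence the line $du=dh=0$ is not contained in the exceptional quadric, and $T$ has an ordinary double point. Adjunction gives $Z'^2$.

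If $Z$ is maximal, write $D|_T=mZ+cZ'+D'$, where $D'\ge0$ does not contain $Z'$. Comparing degrees gives $c<1$. Since $D|_T\equiv Z+Z'$, we get $(1-c)Z'^2\ge(m-1)Z\cdot Z'>0$.
\end{proof}

\begin{propos}\label{quadric}
Let $\Gamma$ be three skew lines, a smooth rational quartic, or a smooth quintic of genus $2$. The last case does not occur. If $Z$ is maximal, it contains exactly six nodes. If $Z$ contains exactly six nodes, it is untwisted by a self-map.
\end{propos}

\begin{proof}
The unique quadric $Q_0\supset\Gamma$ is smooth. (For a quintic on a cone, the tangent line at the vertex would be invariant.) The curve $\Gamma$ has bidegree $(3,b)$ with $b\le2$, and $w=q$ on $Z$ for some $q$. The form $F-q^2$ does not vanish on $Q_0$, for otherwise $X$ would contain a copy of $Q_0$ ruled by secants. So $\Gamma'$ consists of an invariant irreducible curve of bidegree $(1,j)$ and $4-b-j$ lines.

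By (1), $j\ne0$ and $4-b-j\ne1$. Remark~\ref{facts}(iv) excludes $j=1$. The net of quadrics through an invariant twisted cubic is irreducible, which excludes $j=2$. So $\Gamma'$ is irreducible and $b\le1$. If $b=0$, then $\tG$ acts on a rational quintic and permutes three lines, so $\tG\simeq\Sym_4$. If $b=1$, then $\tG\simeq\Alt_4$, because $H^0(\OO_{\PP^1}(4))$ has no four-dimensional subrepresentation of $\Sym_4$ or $\Alt_5$.

\emph{The nodes.} The curves $Z$ and $Z'$ contain the same $k$ nodes. By Lemma~\ref{res} we may assume $k\ge5$. If $b=0$, the divisor $\Gamma\cap\Gamma'$ on $\Gamma'$ has degree $12$, and $k\le9$. So it is twice the orbit of length $6$, and $k=6$.

If $b=1$, this divisor is the sum of orbits of lengths $4$ and $6$, and the latter consists of nodes. We are in case (A). The six nodes are fixed by involutions and do not lie on $t=0$, so they lie on the axes. Hence $h=t^2+\alpha s_0$ and $F=h^2+\delta e+\varepsilon txyz$. The quartic $\delta e+\varepsilon txyz=0$ is smooth where $xyz\ne0$. So the orbit of length $4$ contains no nodes, and again $k=6$.

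The form $q$ vanishes at the six nodes. An invariant divisor on $\Gamma'$ containing them cannot have degree $10$ for $\Sym_4$, or degree $8$ for $\Alt_4$. So $q$ vanishes on $\Gamma'$, hence on $Q_0$, and we may take $u=w$.

\emph{The anticanonical ring.} Now $N^3=1$ and $N\cdot Z'=1$, so $N$ is nef and big. Let $\mathcal R=\bigoplus H^0(Y,jN)$. Restrict first to a general member of the pencil and then to $Z'$. By Kawamata--Viehweg vanishing, $w,h$ is a regular sequence in $\mathcal R$, and
$$\mathcal R/(w,h)=\bigoplus_j H^0\Bigl(Z',\Bigl\lfloor j\Bigl(K_{Z'}+\tfrac12\sum P_i\Bigr)\Bigr\rfloor\Bigr),$$
where the $P_i$ are the nodes. The subgroup $\Alt_4\subset G$ fixes $w$ and $h$ and has determinant $1$ on $V$, so this identification is $\Alt_4$-equivariant.

Let $\zeta$ be a coordinate on $Z'$. Write the sextic defining the nodes as $f_6=g_1g_2g_3$, grouping opposite vertices of the octahedron. The ring above is generated by $y_i=g_i\,d\zeta^2/f_6$ and $v=d\zeta^3/f_6$. After scaling, the relations are $\sum y_i^2=0$ and $v^2=y_1y_2y_3$. Lift the generators $G$-equivariantly. Then $\mathcal R$ is generated by $w,h,y_1,y_2,y_3,v$, of degrees $1,1,2,2,2,3$, with two $\Alt_4$-invariant relations of degrees $4$ and $6$. The group $\Alt_4$ fixes $v$ and acts on the $y_i$ by cyclic permutations and even sign changes. All its invariants of degree at most $3$ in the $y_i$ are symmetric. So the transposition $\sigma\colon y_1\leftrightarrow y_2$ is an automorphism of $\mathcal R$.

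\emph{The self-map.} The birational map $\sigma$ preserves $F/h^2$ and acts on $Z'$ as an odd element of the octahedral group. We claim that it is not biregular. For $b=1$ this holds because $\Sym_4$ preserves no smooth rational quartic in $\PP^3$. For $b=0$ it suffices to show that an element $g\in\tG$ of order $4$ changes the sign of $F/h^2$. At a node fixed by $g$ there are affine coordinates $\xi_1,\xi_2,\xi_3$ with eigenvalues $\sqrt{-1},-1,-\sqrt{-1}$ in which $h=\xi_3-\xi_1\xi_2$. A non-degenerate semi-invariant quadratic form in these coordinates is invariant. So $g$ fixes $F$ and changes the sign of $h^2$.

If $b=0$, choose $g\in G$ acting on the $y_i$ as a scalar multiple of $\sigma$. If $b=1$, then $G\subset\Alt_4\times\langle\theta\rangle$, and the equation (A) has symmetry $\Sym_4$; choose $g\in\Sym_4$ inducing the same automorphism of $\Alt_4$ as $\sigma$. In both cases $g^{-1}\sigma$ commutes with $G$. If $Z$ is maximal, then $Y$ is good, so this map is an automorphism of $Y$ in codimension one. It does not preserve $E$, since it is not biregular on $X$. Lemma~\ref{untw} applies.
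\end{proof}

\section{Case of an intersection of two quadrics}\label{s8}

Let $\Gamma=\{q_1=q_2=0\}$ be an elliptic quartic or a quadrangle. If $Z\simeq\Gamma$, then $X$ has an equation
$$u(u+2q)=q_1q_3+q_2q_4.$$
At smooth points of $\Gamma$, the nodes are the common zeros of $q,q_3,q_4$. Let $\Lambda\subset H^0(\OO_\Gamma(2))$ be the span of these three forms. Then $\dim\Lambda\ge2$. Otherwise the equation would take the form $\Phi(u,q_1,q_2)=r\cdot l(u,q_1,q_2)$, with $\Phi$ quadratic and $l$ linear. A common zero of $\Phi$ and $l$ would give a quadric surface in $X$ ruled by secants of $Z$.

\begin{propos}\label{quadrangle}
If $\Gamma$ is a quadrangle, then $Z$ is not maximal.
\end{propos}

\begin{proof}
Suppose it is. Take $q_1=x_0x_1$ and $q_2=y_0y_1$. The pair of diagonals is invariant, so $|\tG|\ge16$. Hence the diagonal subgroup $A\subset\tG$ is non-trivial, and it acts non-trivially on each side. So the number $k_0$ of nodes on a side, not counting the corners, is not $1$. The group $\tG$ is transitive on the corners.

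Suppose the four lines of $Z$ are disjoint. Then the corners are not on $Q$, and $k_0\in\{0,2\}$. For a line $L\subset Z$, the line $\theta L$ meets $L$ twice and meets two other lines of $Z$. So $N\cdot\theta L=k_0/2-2$. The quadrics through $\Gamma$ show that $N$ is non-negative on all other curves. Thus $N+(2-k_0/2)H$ is nef. As $N^3=2k_0-8$, this contradicts \eqref{nef}.

So $Z\simeq\Gamma$. If the corners are smooth points of $X$, then $N$ is nef and $N^3=2k_0$. Hence $k_0\ge2$, which forces $\dim\Lambda\le1$.

So the corners are nodes. With Lemma~\ref{basic}(iv), this shows that $q,q_3,q_4$ vanish at all corners. The equation becomes
$$u(u+2a)=q_1b+q_2c+\Phi(q_1,q_2),$$
where $a,b,c$ are bilinear. Non-degeneracy at the corners requires $a\ne0$ and $b\ne0$. The form $a$ is semi-invariant, so it involves all four monomials $x_iy_j$. Hence every element of $A$ has the form $(x;y)\mapsto(x;\zeta y)$. It multiplies $u^2$ by $\zeta^2$ and $q_1b$ by $\zeta$. So $A$ is trivial, a contradiction.
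\end{proof}

\begin{propos}\label{elliptic}
Let $\Gamma$ be a smooth elliptic quartic. If $Z$ is maximal, it contains exactly four nodes. If $Z$ contains exactly four nodes, it is untwisted by a self-map.
\end{propos}

\begin{proof}
The class $N$ is nef and $N^3=k/2$, so we may assume $k>0$. Since $\dim\Lambda\ge2$, we have $k\le6$. Let $A\subset\Gamma[4]$ be the group of translations in $\tG$. It acts freely on the nodes, and $\tG/A$ is cyclic. By Remark~\ref{facts}(i), $|A|>2$. So $|A|=k=4$ and $\tG=A\rtimes\langle g\rangle$, where $g$ fixes a node. If $A$ were cyclic, $g$ would have order at most $2$, contrary to the same remark. So $A=\Gamma[2]$.

In coordinates diagonalizing $q_1$ and $q_2$, the group $A$ acts by even sign changes. If $g^2=1$, an edge of the coordinate tetrahedron is invariant. So $g$ has order $3$, $4$ or $6$. The space $H^0(\OO_\Gamma(2))$ is the sum of four eigenspaces of $A$, each a pencil without base points. The forms $q_3,q_4$ span an invariant subspace of one eigenspace and have a common zero, so they are proportional. Then $q$ is non-zero and lies in another eigenspace. Thus $Z$ is split, $G\simeq\tG$, and $g$ fixes a non-trivial character of $A$. So $g$ has order $4$. The commutator subgroup of $G$ is generated by a central involution $\iota\in A$, which acts trivially on the net $\langle u,q_1,q_2\rangle$.

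Let $\widehat Y$ be the blow-up of the four nodes and then of $Z$. The net is a free anticanonical system on $\widehat Y$. It defines an elliptic fibration over $\PP^2$, and the divisors over the nodes are rational sections. The involution $\iota$ fixes no divisor pointwise, so it acts on the fibres by translation. Denote the sections by $S_1,\iota S_1,S_2,\iota S_2$. The fibrewise reflection $\sigma\colon\xi\mapsto S_1+S_2-\xi$ permutes them. Since $\widehat Y$ is a relative minimal model, $\sigma$ is an automorphism in codimension one of $\widehat Y$, and hence of $Y$.

The maps $\sigma$ and $\iota\sigma$ are the only reflections exchanging the two $\iota$-orbits of sections. So the commutators of $\sigma$ with $G$ lie in $\langle\iota\rangle$. Choose $a\in A$ permuting the sections as $\sigma$ does. The commutators of $a\sigma$ with $G$ lie in $\langle\iota\rangle$ and fix the sections. So $a\sigma$ commutes with $G$.

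If $\sigma$ preserved $E$, it would be biregular on $X$. It would permute four independent points of $\PP^3$ without fixing any, so its fixed locus in $\PP^3$ would be two lines. But $\sigma$ fixes pointwise a divisor of $Y$, whose image is a surface or $\Gamma$. So $\sigma$ does not preserve $E$, and Lemma~\ref{untw} applies to $a\sigma$.
\end{proof}

\section{Case of four or five skew lines}\label{s9}

\begin{propos}\label{skew}
If $\Gamma$ consists of $r=4$ or $5$ skew lines, then $Z$ is not maximal.
\end{propos}

\begin{proof}
Suppose it is. No four of the lines lie on a quadric. So $\Gamma$ has at most two common transversals, and by (1) it has either none or a skew pair $M_1,M_2$. For $r=4$ it has such a pair. Let $k_0$ be the number of nodes on each line.

\emph{Step 1: if $Z$ is ramified, no common transversal lies on $Q$.} Suppose $M_1,M_2\subset Q$. The class $2H-\Gamma$ on $Q$ is big. Let $M_i$ contain $\nu$ nodes, $\nu'$ of them on $\Gamma$. Then $M_i^2=\nu/2-2<0$ and
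$$(2H-\Gamma-M_i)\cdot M_i=4-r+\tfrac12(\nu'-\nu)\le0.$$
So each $M_i$ has coefficient at least $1$ in the negative part of $2H-\Gamma$. Hence $2H-\Gamma-M_1-M_2$ is big and not ample, and its degree is at most $2$. This contradicts Lemma~\ref{desc}.

\emph{Step 2: $k_0\le2$.} If $k_0=3$, then $Z$ is ramified, and a plane is tangent to $Q$ along the first line. On this plane $F=l^2c$, with $l$ linear and $c$ quadratic. Pull $D$ back to the quadric surface $(w/l)^2=c$ and subtract $m\{l=0\}$. We get an effective divisor equivalent to $(2-m)H$. The other lines meet the plane at points of the conic $c=0$. Suppose two of these points span a line not contained in the conic. Then they are smooth points of $X$, and the plane sections of the quadric through them give $2(2-m)\ge2m$. So all these points lie on one line contained in the conic. This contradicts Step 1.

\emph{Step 3: $r=4$.} For $r=5$ the curve $\Gamma$ is cut out by quintics, and $E\cdot\theta L\le2$ for each line $L$ of a split $Z$. So $N+3H$ is nef. But $N^3+9=\frac52k_0-5\le0$.

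\emph{Step 4.} For $r=4$ we have $N^3=2k_0-8$, so by \eqref{nef} there is a curve $C$ with $(N+H)\cdot C<0$. The cubics through $\Gamma$ cut out $\Gamma\cup M_1\cup M_2$, so we may assume that $C$ lies over $M_1$. If $C$ has degree $2$, it has at most one singular point, and $E\cdot C\le5<3H\cdot C$. So $C$ is a line meeting all four lines of $Z$, and $E\cdot C\le4$. Thus $N+2H$ is nef, and \eqref{nef} gives $k_0>0$. By Step 1, $Z$ is split.

Let $M_1=\{y=0\}$ and $M_2=\{x=0\}$, with stabilizer $G_0$. The lines of $\Gamma$ give four points of $M_1\times M_2$. Their projections have different cross-ratios, since $\Gamma$ is not on a quadric. So $G_0$ permutes the lines evenly. By Remark~\ref{facts}(v), it acts on them through $\Cyc_2^2$ or $\Alt_4$, transitively.

Write $w=f(x)$ on $C$, and $w=g(y)$ on its image over $M_2$. Then $w=f+g+a$ on $Z$ for a unique bilinear form $a$. If $f=0$, the nodes on $\Gamma$ lie on $M_1\cup M_2$. By transitivity $M_1$ would contain four nodes, which is impossible. So $f\ne0$, and $G_0$ acts on the lines through $\Cyc_2^2$. As $|G_0|\ge8$, it contains a map $(x;y)\mapsto(x;\zeta y)$ with $\zeta\ne1$. Semi-invariance gives $\zeta=-1$, $a=0$ and $F=(f+g)^2+\Phi$, with $\Phi\ne0$ of bidegree $(2,2)$.

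The curve $\Phi=0$ in $M_1\times M_2$ contains our four points. By transitivity, none of them lies on a component that is a fibre of a projection. So some component, of bidegree $(b_1,b_2)$, contains at least $2b$ of them, where $b=\max(b_1,b_2)$. Over its normalization, the surface $w=f+g$ gives a $\PP^1$-bundle with a section of degree $b$ and self-intersection $|b_1-b_2|\ge0$. Intersecting $D$ with this section gives $2b\ge2bm$, a contradiction.
\end{proof}

\section{Case of quintic curves}\label{s10}

\begin{lemma}\label{four}
No smooth irreducible non-planar curve of degree and genus $(5,0)$ or $(6,2)$ is invariant, unless it lies on a quadric.
\end{lemma}

\begin{proof}
Let $B$ be $\OO_{\PP^1}(1)$ or the canonical bundle, respectively, with a basis of sections $b_1,b_2$. A dimension count gives a section $s\ne0$ of $\OO(1)\otimes B^{-1}$ such that $sb_1$ and $sb_2$ are linear forms on $\PP^3$. Two independent sections $s,s'$ would give the quadric $(sb_1)(s'b_2)=(sb_2)(s'b_1)$. Otherwise the line $sb_1=sb_2=0$ is invariant.
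\end{proof}

\begin{propos}\label{quintic}
If $\Gamma$ is a smooth irreducible quintic, then $Z$ is not maximal.
\end{propos}

\begin{proof}
Suppose it is. By Proposition~\ref{quadric} and Lemmas~\ref{four} and \ref{basic}(iii), $\Gamma$ is elliptic. It is cut out by cubics, and $w=q$ on $Z$. So $N+H$ is nef, and \eqref{nef} gives $k>2$.

The translations in $\tG$ form a non-trivial subgroup of $\Gamma[5]$. It is proper, because $\Gamma[5]$ acts irreducibly on $H^0(\OO_\Gamma(1))$. By Remark~\ref{facts}(i), $\tG=\Cyc_5\rtimes\langle g\rangle$, where $g$ has order $4$ and acts faithfully on $\Cyc_5$. The non-free orbits on $\Gamma$ have lengths $5$, $5$ and $10$. By (2), $k=10$. Exactly two of the four fixed points of $g^2$ on $\Gamma$ are nodes, and $g$ swaps them. A semi-invariant section of $\OO_\Gamma(2)$ vanishes at these four points to orders of the same parity. For split $Z$ the orders of $w$ would be $1,1,0,0$. So $\Gamma\subset Q$.

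Choose coordinates $x_1,\dots,x_4$ of weights $1,\dots,4$ under $\Cyc_5$, with $g\colon x_i\mapsto x_{2i}$. Since $\Gamma$ has odd degree, each of the two fixed lines of $g^2$ contains an odd number of points of $\Gamma$. After rescaling, we may assume that the line $x_1=x_4$, $x_2=x_3$ contains three. Two of them are nodes, so this line lies on $Q$. The form $F$ is a combination of
$$x_1^2x_4^2,\quad x_2^2x_3^2,\quad x_1x_2x_3x_4,\quad x_1^3x_2,\quad x_2^3x_4,\quad x_4^3x_3,\quad x_3^3x_1.$$
The only eigenvectors of $g$ vanishing on the line are $x_1^3x_2+cx_2^3x_4+c^2x_4^3x_3+c^3x_3^3x_1$ with $c^2=-1$. These quartics are smooth, a contradiction.
\end{proof}

\section{Case of curves of degree $6$ and $7$}\label{s11}

In this section $Z$ is a maximal curve with $d\ge6$, and we derive a contradiction. No member of $|3H|$ is singular along $Z$, since intersecting it with $D\cdot H$ would give $12\ge2md$.

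\begin{lemma}\label{nadel}
The curve $Z$ is split, and $H^1(I_Z(2H))=H^1(\OO_Z(2H))=0$. Hence $h^0(I_Z(2H))=10-2d+p_a(Z)\ge0$.
\end{lemma}

\begin{proof}
If $Z$ is ramified, then $2H-\Gamma$ is big on $Q$, and Lemma~\ref{desc} gives $2\Gamma\sim3H$. The cubic cutting out $2\Gamma$ pulls back to a surface singular along $Z$.

Let $\mu\le2/m<2$ be the log canonical threshold of $(X,D)$ at the general points of $Z$. If $(X,\mu D)$ is not Kawamata log terminal along another curve, then $D^2$ has multiplicity at least $4/\mu^2>1$ along it \cite[Theorem 3.1]{Co}. Such curves have total degree less than $8-d\le2$. By (1) there are none. So the multiplier ideal of $\mu D$ is contained in $I_Z$ and agrees with it outside a finite set. Since $2H-K_X-\mu D$ is ample, Nadel vanishing gives the claim.
\end{proof}

We use two consequences. If $p_a(\Gamma)-p_a(Z)\le2$, then $Z\simeq\Gamma$, by Lemma~\ref{nofix}. If $H^1(\OO_Z(H))=0$, then $I_Z$ is $3$-regular, so $N+H$ is nef whenever Lemma~\ref{extr} applies.

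\begin{lemma}\label{noquad}
The curve $\Gamma$ does not lie on a quadric.
\end{lemma}

\begin{proof}
By Lemma~\ref{basic}(ii) such a quadric $\{h=0\}$ is unique. By (1) it is irreducible. If it is a cone, its vertex is not on $\Gamma$. With Lemma~\ref{basic}(iii), this shows that $\Gamma$ is a complete intersection $h=c=0$ with a cubic $c$. So $p_a(\Gamma)=4$, $Z\simeq\Gamma$, and $X$ has an equation
$$u(u+2q)=hq'+lc.$$
The linear form $l$ is non-zero by Lemma~\ref{basic}(ii), and it is semi-invariant. So we are in case (A) and $l=t$. The conic $\Gamma'=\{t=h=0\}$ meets $\Gamma$ in an orbit of six points. By Lemma~\ref{res} they are nodes. So $q$ and $q'$ vanish at them and belong to the ideal $(t,h)$. The equation becomes $\Phi(u,h)=t\Psi$, with $\Phi$ quadratic. The section $\Psi$ of $3H$ vanishes doubly along $Z$, a contradiction.
\end{proof}

\begin{propos}\label{seven}
We have $d\ne7$.
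\end{propos}

\begin{proof}
Suppose $d=7$. Lemmas~\ref{nadel} and \ref{noquad} give $4\le p_a(Z)\le5$. For seven lines, an element of order $7$ acts freely on the singular points, so $p_a(Z)\equiv-6\pmod 7$. Hence $\Gamma$ is irreducible. It is not on a quadric, so $p_a(\Gamma)\le5$ and $Z\simeq\Gamma$. By Lemma~\ref{nofix}, each singular point lowers the genus by $1$. If $p_a=5$, then $\omega_\Gamma(-1)$ has degree $1$ and a unique section, whose zero is a fixed point. So $p_a=4$.

Suppose $\Gamma$ has four singular points. Then it is rational and $\tG\simeq\Sym_4$. The branches at these points form the orbit of length $8$. The divisor of $w$ has degree $14=8+6$, so $w$ has a simple zero on each branch. But an element of order $3$ acts on the two branches at a point with different eigenvalues, and $w$ is semi-invariant. This is impossible.

So $\Gamma$ is singular at most at the vertices, and Lemma~\ref{extr} applies. We have $N^3=k/2-6$, and $N+H$ is nef. The two inequalities of that lemma give $10<k\le12$. Removing the nodes from the divisor of $w$ leaves an invariant divisor of degree $14-k$. By Lemma~\ref{nofix}, $k=11$ and $V$ is reducible. This contradicts Remark~\ref{facts}(ii).
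\end{proof}

\begin{lemma}\label{sextic}
If $d=6$, then $Z\simeq\Gamma$, $p_a(Z)=3$, $H^1(\OO_Z(H))=0$, and Lemma~\ref{extr} applies to $Z$.
\end{lemma}

\begin{proof}
We know that $p_a(\Gamma)\ge p_a(Z)\ge2$. We go through the possible components of $\Gamma$.

\emph{An irreducible curve.} Here $p_a(\Gamma)\le3$, so $Z\simeq\Gamma$. Genus $2$ is excluded by Lemmas~\ref{nofix} and \ref{four}. If $\Gamma$ is singular, it has three double points at the vertices, which are not nodes.

\emph{Three conics.} Their planes meet at a fixed point, so they are the planes $xyz=0$. In case (K) the invariant conics pass through $p$. In case (A) one conic is $x=0$, $t^2=ay^2+bz^2$. The three conics lie on a quadric if $a=b$, and are disjoint otherwise. All this is impossible.

\emph{Six lines.} At least seven pairs meet, so each line meets at least three others. It cannot meet all five. If it meets three, the incidence graph is the complete bipartite graph or the prism. In the first case $\Gamma$ lies on a quadric. In the second, the two triangles give an invariant pair of planes or points. So each line meets four others, and $\Gamma$ consists of the edges of a tetrahedron. Then $p_a(\Gamma)=3$, $h^0(\OO_\Gamma(1))=4$ and $Z\simeq\Gamma$. The triple points are not nodes, by Lemma~\ref{basic}(iv).

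\emph{Two cubics.} They are twisted, by (1). The group $G_1$ preserves no twisted cubic, so $V$ is irreducible. The cubics meet in a scheme of length $3$ or $4$, since they are not on a quadric. Hence they meet transversally at an orbit of four points, $p_a(\Gamma)=3$ and $Z\simeq\Gamma$. The dualizing sheaf has degree $2$ on each component, so $\OO_Z(H)$ is non-special.

It remains to show that these four points are not nodes. Suppose they are. The stabilizer of a component has order at least $8$ and preserves four points on it, so it is $\Dih_8$ or $\Alt_4$. The divisor of $w$ on the component has degree $6$ and contains the four points, which excludes $\Alt_4$. So each point is fixed by an involution preserving both cubics. Its eigenvalues on the tangent space of $\PP^3$ are $-1,-1,1$, and the tangents of $\Gamma$ span the $(-1)$-eigenspace. By Lemma~\ref{nadel}, $w=q\ne0$ on $Z$. The local function $F-q^2$ is invariant under the involution. By Lemma~\ref{basic}(iv) its quadratic part vanishes on the $(-1)$-eigenspace, so it has rank at most $1$. Then the quadratic part of $F$ has rank at most $2$, a contradiction.
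\end{proof}

\begin{propos}\label{six}
We have $d\ne6$.
\end{propos}

\begin{proof}
Suppose $d=6$. By Lemma~\ref{sextic}, $N+H$ is nef and $N^3=k/2-4$. So $k>4$. By Lemma~\ref{nadel}, $Z$ lies on a unique surface $\{u=0\}\in|2H|$, isomorphic to the quartic $F=q^2$.

This quartic is integral. Otherwise Lemmas~\ref{basic}(ii) and \ref{noquad} show that it consists of two irreducible quadrics, each containing a part of $Z$ of degree $3$. Smooth quadrics would be ruled by secants. The vertices of two cones would lie on $\Gamma$, contrary to Lemma~\ref{nofix}.

Let $T\in|N|$ be its proper transform on $Y$. Then $\omega_T\simeq\OO_T$, and Riemann--Roch on $Y$ gives $\chi(T,L)=2+\frac12N\cdot L^2$ for a Cartier divisor $L$. Put $M=2N$. By duality $h^2(T,L)=0$ when $L$ has positive degree, so
$$h^0(T,M)\ge k-6,\qquad h^0(T,M+H)\ge k.$$
We also have $h^0(T,M-H)=0$. Indeed, $H^0(Y,3H-2E)=0$. Also $H^1(Y,H-E)=H^1(X,I_Z(H))=0$, by relative vanishing and the equality $h^0(\OO_Z(H))=4$.

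A general section $C\in|H|_T|$ is an integral plane quartic. The space $H^0(T,M)$ embeds in the space of sections of a line bundle of degree $4$ on $C$. So $k\le9$.

We claim that $k$ is even. Otherwise the number of nodes on $Z$ is odd, so it is $7$ or $9$ by (2). The rest of the divisor of $w$ is then a single orbit of length $5$ or $3$. In the first case an element of order $7$ fixes five points in general position, which is absurd. In the second $V$ is reducible, and nine nodes contradict Remark~\ref{facts}(ii). So $k\in\{6,8\}$ and $N^3\le0$.

Let $L$ be $M$ or $M+H$. Suppose the complete system $|L|_T|$ has at most one base point on $C$. Its base locus is invariant, so by (1) it contains no curve of positive degree. As $L$ is ample over $X$, it is then nef on $T$. By \eqref{big}, $L\cdot N\cdot T>0$.

If $h^0(T,M)\ge2$, this applies to $L=M$, because an integral plane quartic carries no torsion-free sheaf of rank $1$ and degree $2$ with two sections. We get $N^3>0$, which is false. So $h^0(T,M)\le1$ and $k=6$. Now $H^0(T,M+H)$ restricts to a subspace of dimension at least $5$ in the six-dimensional space of sections of a very ample bundle of degree $8$ on $C$. This subspace has at most one base point. Hence $(M+H)\cdot N\cdot T>0$. But this number equals $2N^3+2=0$.
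\end{proof}

\section{Proofs of the main results and examples}\label{s12}

\begin{proof}[Proof of Theorems~\ref{th1} and \ref{th2}]
Conditions (1)--(4) are necessary for rigidity by Proposition~\ref{nec}. Assume them. The Cremona transforms are $G$-Fano varieties by Propositions~\ref{points} and \ref{two}, so (5) is necessary too. Each centre listed in Theorem~\ref{th2} gives a non-biregular map to a $G$-Fano variety, by Propositions~\ref{points}, \ref{two}, \ref{quadric} and \ref{elliptic}. So a superrigid $X$ contains none of them.

Conversely, take a non-biregular $G$-birational map from $X$ to a $G$-Mori fibration. Let $\MM\subset|nH|$ be the proper transform of a suitable invariant very ample system. By the Noether--Fano inequality \cite[Theorem 3.2.6]{CS}, the pair $(X,D)$ is not canonical. A non-canonical centre that is a curve is maximal. So is one that is a node \cite[Theorem 3.10]{Co}, or a smooth point (Lemma~\ref{smooth}).

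If an orbit of nodes or a fixed point is maximal, it is as in Theorem~\ref{th2}(a) or (b), by Section~\ref{s4}. Otherwise there is a maximal curve, and by Sections~\ref{s5}--\ref{s11} it is as in Theorem~\ref{th2}(c). This proves Theorem~\ref{th2}.

In every case the centre is untwisted by a self-map or by the map to a Cremona transform. If (5) holds, we may identify the target with $X$, and $n$ has decreased. After finitely many steps the map becomes an isomorphism. This proves Theorem~\ref{th1}.
\end{proof}

\begin{lemma}\label{auto}
If $\tG$ has a fixed point, then {\rm(5)} follows from {\rm(1)} and {\rm(2)}.
\end{lemma}

\begin{proof}
There is no invariant pair of skew lines. If the coordinate points form an orbit of nodes, we may take $p=(1:1:1:1)$. Then $\tG$ is $\Alt_4$ or $\Sym_4$, permuting the coordinates, and $F$ is invariant. So $F$ is a combination of $\sum x_i^2x_j^2$, $\sum x_i^2x_jx_k$ and $x_0x_1x_2x_3$. Thus $F'=F$, and the Cremona map commutes with $G$.
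\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
A failure of any of (2)--(5) requires a non-empty invariant set of at most six nodes. This settles the first case. In the second, assume (1). We are in case (A) with $\delta=0$, so $\gamma\ne0$ and (2) holds. The proof of Proposition~\ref{nec} shows that (3) and (4) can fail only when $\delta\ne0$. Lemma~\ref{auto} gives (5).
\end{proof}

\begin{example}\label{ex14}
Let $G=\Alt_4\times\langle\theta\rangle$ and
$$F=-3t^4+2t^2(x^2+y^2+z^2)+x^4+y^4+z^4-2(x^2y^2+y^2z^2+z^2x^2).$$
This is a quadratic form of rank $3$ in $t^2,x^2,y^2,z^2$. Its principal minors show that the singular points are the eight points $(1:\pm1:\pm1:\pm1)$ and the six points in the orbit of $(0:1:1:0)$. All of them are nodes. A $14$-nodal $X$ is rational and not $\QQ$-factorial \cite{CPS2}.

The orbits of nodes have lengths $4,4,6$. The plane $t=0$ meets $Q$ in four lines, and $G$ has no fixed point on $X$. So (1)--(4) hold, and $X$ is $G$-birationally rigid by Lemma~\ref{auto}. The case of $14$ nodes is absent from \cite[Theorem 1.3]{Av2}. The reason is that \cite[Lemma 5.12]{Av2} discards planes tangent to $Q$ along a pair of lines. Here $t=x$ is such a plane.
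\end{example}

\begin{example}
Condition (5) does not follow from the others. Identify $V$ with the quaternions. Let $\tG\simeq\Sym_4$ be generated by left multiplication by $\mathbf i,\mathbf j$, the cyclic permutation of $x_1,x_2,x_3$, and $(x_1,x_2,x_3)\mapsto(-x_1,-x_3,-x_2)$. This representation is irreducible. Let $\Phi$ be the sum of the translates of $x_0^2(x_1x_2+x_2x_3+x_3x_1)$ by $1,\mathbf i,\mathbf j,\mathbf k$, and put
$$F_c=\sum_{i<j}x_i^2x_j^2+c\,\Phi.$$
For $c=0$, and hence for general $c$, the only singularities are nodes at the coordinate points. Let $G$ be the full preimage of $\tG$. Then (1)--(4) hold, and $F_c'=F_{-c}$.

An isomorphism between the two threefolds would be induced by a signed permutation taking $\Phi$ to $-\Phi$. Modulo $\tG$, it would be a change of signs. No change of signs negates all of $x_1x_2$, $x_2x_3$ and $x_3x_1$. So $X$ is not $G$-birationally rigid for general $c$.
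\end{example}

\begin{thebibliography}{CKPZ}

\bibitem[ACPS]{ACPS} H. Abban, I. Cheltsov, J. Park, C. Shramov, \emph{Double Veronese cones with 28 nodes}, arXiv:1910.10533.

\bibitem[Av1]{Av1} A. Avilov, \emph{Biregular and birational geometry of quartic double solids with 15 nodes}, Izv. Math. \textbf{83} (2019), 415--423.

\bibitem[Av2]{Av2} A. Avilov, \emph{Birational rigidity of $G$-del Pezzo threefolds of degree 2}, Sb. Math. \textbf{214} (2023), 757--792. All references are to arXiv:2212.03653.

\bibitem[CKPZ]{CKPZ} L. F. Cavenaghi, L. Katzarkov, D. Pomerleano, Z. Zhang, \emph{An atomic approach to Shokurov's conic-bundle conjecture}, arXiv:2610.41174.

\bibitem[Ch]{Ch} I. Cheltsov, \emph{Kummer quartic double solids}, Rend. Circ. Mat. Palermo (2) \textbf{72} (2023), 1993--2023.

\bibitem[CKM]{CKM} I. Cheltsov, I. Krylov, S. Ma'u, \emph{$G$-birationally rigid cubic threefolds}, arXiv:2604.20426.

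\bibitem[CPS1]{CPS1} I. Cheltsov, V. Przyjalkowski, C. Shramov, \emph{Quartic double solids with icosahedral symmetry}, arXiv:1508.07282.

\bibitem[CPS2]{CPS2} I. Cheltsov, V. Przyjalkowski, C. Shramov, \emph{Which quartic double solids are rational?}, arXiv:1508.07277.

\bibitem[CS]{CS} I. Cheltsov, C. Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.

\bibitem[Co]{Co} A. Corti, \emph{Singularities of linear systems and 3-fold birational geometry}, in: Explicit birational geometry of 3-folds, Cambridge Univ. Press, 2000, 259--312.

\bibitem[CM]{CM} J. Cutrone, N. Marshburn, \emph{A Sarkisov involution from a rational cubic curve on a quartic double solid}, arXiv:2610.26364.

\bibitem[Du]{Du} T. Ducat, \emph{Divisorial extractions from singular curves in smooth 3-folds, I}, arXiv:1403.7614.

\bibitem[Pr]{Pr} Yu. Prokhorov, \emph{$G$-Fano threefolds, I}, Adv. Geom. \textbf{13} (2013), 389--418.

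\bibitem[Tz]{Tz} N. Tziolas, \emph{Terminal 3-fold divisorial contractions of a surface to a curve, I}, arXiv:math/0110074.

\end{thebibliography}

\end{document}
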